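\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcg}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\title{On commuting billiards and separation of variables in Riemannian manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a smooth Riemannian manifold of arbitrary dimension foliated by strictly convex hypersurfaces. We prove that three conditions are equivalent: the billiard reflections from the leaves commute; each leaf is a caustic for all the outer ones; the variable that numbers the leaves separates in the Hamilton--Jacobi equation. Locally they are also equivalent to Ivory's property. This extends to all dimensions Darboux's characterization of Liouville surfaces, with no assumption of analyticity, genericity or constant curvature. In dimension three it follows that either all the leaves are umbilic and the metric has an explicit normal form, or all these billiards are completely integrable. The proof is based on a description of the hypersurfaces that admit a string construction in terms of their Killing tensors.
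\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main result}

Let $(M,g)$ be a Riemannian manifold of dimension $d\geq2$, and let $r:M\to J$ be a proper submersion onto an open interval, with connected fibers $S_r$. All the objects in this paper are $C^\infty$-smooth. The orthogonal trajectories of the fibers identify $M$ with a product $J\times U$, where $U$ is a closed connected manifold, so that
\begin{equation}\label{metric}
g=b_r(x)\,dr^2+g_r,\qquad (r,x)\in J\times U.
\end{equation}
Here $b_r$ is a positive function and $g_r$ is a metric on $U$. We say that the fibers form a {\it convex foliation} if their second fundamental forms are positive definite, that is, $\partial_rg_r>0$. This is assumed throughout.

A geodesic is tangent to at most one leaf (Proposition \ref{pgeod}). Let $\mcl$ be the set of maximal oriented geodesics that are tangent to some leaf. For $\gamma\in\mcl$ we denote this leaf by $S_{c(\gamma)}$. If $r>c(\gamma)$, then $\gamma$ crosses $S_r$ exactly twice, first inwards and then outwards. Its {\it billiard image} $\sigma_r(\gamma)$ is the geodesic obtained by the optical reflection from $S_r$ at the second crossing. If $r\leq c(\gamma)$, we put $\sigma_r(\gamma)=\gamma$.

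\begin{definition}
The billiards in $S_r$ and $S_s$ {\it commute} if $\sigma_r\sigma_s(\gamma)=\sigma_s\sigma_r(\gamma)$ whenever both sides are defined, that is, whenever $\gamma$, $\sigma_r(\gamma)$, $\sigma_s(\gamma)$ belong to $\mcl$. A leaf $S_c$ is a {\it caustic} for $S_r$, $r>c$, if $\sigma_r$ sends every geodesic tangent to $S_c$ to a geodesic tangent to $S_c$. The foliation has the {\it Graves property} if this holds for all $c<r$.
\end{definition}

Let $\xi$ and $p$ be the momenta conjugate to $r$ and $x$, and let $h_r(x,p)$ be the quadratic form on $T^*U$ dual to $g_r$. The geodesic flow has the Hamiltonian
$$H=\frac{\xi^2}{b_r(x)}+h_r(x,p).$$

\begin{definition}\label{dsep}
The foliation is {\it separable} if
\begin{equation}\label{sep}
H=\frac{\xi^2+\sum_{j=1}^k\phi_j(r)Q_j(x,p)}{\sum_{j=1}^k\phi_j(r)\beta_j(x)}
\end{equation}
for some $k$, where $Q_j$ are quadratic forms in $p$ and the functions $w_j=\beta_j-Q_j$ Poisson commute on $T^*U$.
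\end{definition}

\begin{remark}
For a separable foliation the equation $H=1$ reads $\xi^2=\sum_j\phi_j(r)w_j$, and the $w_j$ are constant along unit speed geodesics. Thus the variable $r$ splits off from the Hamilton--Jacobi equation. The coordinate hypersurfaces of Liouville and St\"ackel metrics are locally of this kind. In particular, so are confocal quadrics in spaces of constant curvature.
\end{remark}

\begin{theorem}\label{main}
For a convex foliation of a Riemannian manifold of any dimension $d\geq2$ the following statements are equivalent:

(i) the billiards in any two leaves commute;

(ii) the foliation has the Graves property;

(iii) the foliation is separable.

\noindent If they hold, then the functions
\begin{equation}\label{ints}
I_c=b_c(x)\bigl(H-h_c(x,p)\bigr),\qquad c\in J,
\end{equation}
are quadratic first integrals of the geodesic flow. They are in involution, and they are preserved by the reflections from all the leaves. A geodesic is tangent to $S_c$ if and only if $I_c$ vanishes on it.
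\end{theorem}

\begin{theorem}\label{alt}
Let statements (i)--(iii) hold.

1) If all the leaves are totally umbilic, then after a change of the parameter $r$ one has
\begin{equation}\label{umb}
g=\bigl(\phi(r)+\beta(x)\bigr)\bigl(dr^2+\tilde g\bigr),\qquad \phi'>0,
\end{equation}
where $\tilde g$ is a metric on $U$. Conversely, each metric (\ref{umb}) satisfies (i)--(iii).

2) Otherwise the geodesic flow has three quadratic integrals in involution, including $H$, that are independent on an open dense set and are preserved by the reflections from all the leaves. In particular, if $d=3$, then the geodesic flow and the billiards in all the leaves are completely integrable.
\end{theorem}

For $d=2$ only the first case occurs, and (\ref{umb}) is a Liouville metric. For $d\geq3$ the metric $\tilde g$ is arbitrary. For example, one can take $\beta=0$ and $\tilde g$ of negative curvature, which makes the geodesic flows of the leaves Anosov. Therefore, separability in Theorem \ref{main} cannot be replaced by the St\"ackel form of the metric.

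The implication (ii) $\Rightarrow$ (iii) is the main part of Theorem \ref{main}. It is proved in Section 2, using Theorem \ref{string} stated in Subsection 1.3. The proofs of Theorems \ref{main} and \ref{alt} are completed in Section 3. Section 4 contains a version for germs, where Ivory's property is added to the list. Section 5 contains two examples on the sharpness of the hypotheses, and open problems.

\subsection{Historical remarks}

By the theorem of Graves, the string construction applied to an ellipse yields confocal ellipses. Poritsky \cite{por} proved the converse: a foliation of a planar domain by closed convex curves, each of which is a caustic for the outer ones, consists of confocal ellipses. The Birkhoff Conjecture asks for the same conclusion when the curves are caustics for the boundary alone. A proof for smooth planar tables with a collar of caustics is given in the recent preprint \cite{oai}.

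On Riemannian surfaces the Graves property characterizes Liouville nets. This is a theorem of Darboux \cite{dar}. Blaschke \cite{bla} and Zwirner \cite{zwi} characterized Liouville and St\"ackel nets by Ivory's property; see also \cite{it}. Their hypothesis concerns all the foliations of a coordinate net, while ours concerns one foliation. Glutsyuk, Izmestiev and Tabachnikov \cite{git} proved that on a surface the Graves, Poritsky, Liouville and Ivory properties are equivalent. Their paper is the closest to ours.

Tabachnikov \cite{tab} conjectured that two nested commuting Euclidean billiards are bounded by confocal ellipsoids. Glutsyuk proved this in the plane \cite{g1} and in all the space forms of dimension at least three \cite{g2}. The latter proof rests on Berger's theorem \cite{ber} that only quadrics have caustics; see also Gruber \cite{gru}. Fierobe \cite{fie} extended Berger's theorem to pseudo-Euclidean metrics and to metrics projectively equivalent to the Euclidean one. These results need only one pair of hypersurfaces, but they use the fact that the geodesics are straight lines in suitable charts.

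For general metrics in dimension $d\geq3$ it is known that the St\"ackel form gives integrable billiards in the coordinate hypersurfaces; see, e.g., Agafonov \cite{aga} for $d=3$. To our knowledge, the converse problem, that of finding the higher-dimensional counterpart of Darboux's theorem, has been open. Theorem \ref{main} solves it. It deals with whole foliations: we do not classify single commuting pairs in general metrics, nor foliations by caustics of a single mirror.

Metrics of type (\ref{sep}) belong to the circle of block separation of variables, see \cite{cr}. The passage from the functions $w_j$ to the integrals (\ref{ints}) is an instance of the coupling constant metamorphosis \cite{hgdr}.

\subsection{The string construction and Killing tensors}

On a surface, every short strictly convex arc is a caustic for a family of curves that foliate its concave side. They are given by the string construction. The next theorem describes the situation in any dimension. By a {\it Killing tensor} (respectively, a {\it Killing field}) of a metric we mean a first integral of its geodesic flow that is quadratic (respectively, linear) in the momenta. Set
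\begin{equation}\label{kdef}
K_{r,c}=b_r\,(h_c-h_r).
\end{equation}

\begin{theorem}\label{string}
A leaf $S_c$ of a convex foliation is a caustic for all the leaves $S_r$, $r>c$, if and only if $K_{r,c}$ is a Killing tensor of the metric $g_c$ for every $r>c$.
\end{theorem}

Note that the quadratic nature of these integrals is a conclusion. Nothing is assumed about the shape of the cones of geodesics tangent to $S_c$. The condition involves only one of the two metrics $g_c$, $g_r$, and it leaves a functional freedom (Example \ref{ex1}).

\section{Foliations by caustics. Proof of Theorem \ref{string} and of the implication (ii) $\Rightarrow$ (iii)}

In Subsections 2.1 and 2.2 we treat $r$ as a time variable and prove Theorem \ref{string}. In Subsection 2.3 we show that the Poisson brackets of certain functions $W_r$ satisfy an eigenvalue equation in a finite-dimensional space. An algebraic argument then forces the eigenvalues to vanish.

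\subsection{Geodesics of a convex foliation}

We write $z=(x,p)$ for the points of $T^*U$. We denote by $X_f$ the Hamiltonian field of $f$, with $X_f\psi=\{\psi,f\}$. A prime means the derivative in the parameter of the leaf. Set
$$W_r(z)=b_r(x)\bigl(1-h_r(z)\bigr),\qquad \Sigma_r=\{W_r=0\}=\{h_r=1\}\subset T^*U.$$
Convexity means that the forms $h_r'$ are negative definite. In particular, $K_{r,c}$ is positive definite for $r>c$. For all $r,c$ one has
\begin{equation}\label{wk}
W_r=K_{r,c}+b_r(1-h_c)=K_{r,c}+\frac{b_r}{b_c}\,W_c .
\end{equation}

Since $b_r(H-1)=\xi^2-W_r$, the unit speed geodesics are, after a change of time preserving the orientation, the solutions of the system
\begin{equation}\label{ham}
\dot r=2\xi,\qquad \dot\xi=W_r'(z),\qquad \dot z=-X_{W_r}(z),\qquad \xi^2=W_r(z).
\end{equation}
The reflection from a leaf is $(r,\xi,z)\mapsto(r,-\xi,z)$. Tangency with a leaf means that $\xi=0$.

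\begin{proposition}\label{pgeod}
1) Along a geodesic, $\xi$ has at most one zero, and $\dot\xi>0$ at this zero.

2) A geodesic tangent to $S_c$ crosses each $S_r$, $r>c$, exactly once in each direction. The length of the arc between the crossings tends to zero with $r-c$, uniformly for $c$ in compact subsets of $J$.

3) If $\xi<0$ initially and $r$ is bounded below in the future by a point of $J$, then $\xi$ reaches zero.

4) The unit covectors whose geodesics belong to $\mcl$ form an open set, on which $c(\gamma)$ is a smooth function.
\end{proposition}

\begin{proof}
If $\xi=0$, then $h_r=1$ and $\dot\xi=-b_rh_r'>0$. This gives 1), and 4) follows by the implicit function theorem.

Let $J_0\subset J$ be a compact interval. The set $\{H=1,\ r\in J_0\}$ is compact. Hence, there exists $\varepsilon>0$ such that on this set $\dot\xi\geq\varepsilon$ whenever $|\xi|\leq\varepsilon$. While a trajectory stays over $J_0$, it therefore crosses the strip $|\xi|\leq\varepsilon$ at most once, with $\ddot r\geq2\varepsilon$. Outside this strip $|\dot r|\geq2\varepsilon$. Statements 2) and 3) follow.
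\end{proof}

We identify a geodesic $\gamma\in\mcl$ with the value $z\in\Sigma_{c(\gamma)}$ at its tangency point. For $r>c$ let
$$e^\pm_{c,r}:\Sigma_c\to T^*U$$
send a geodesic to the value of $z$ at its crossing with $S_r$ where $\pm\xi>0$. These are restrictions of the first hitting maps between the transversal sections $\{\xi=0\}$ and $S_r$ of the flow (\ref{ham}). They are injective by 1). Thus, they are embeddings depending smoothly on $r>c$, and they tend to the inclusion as $r\to c$. A geodesic $z\in\Sigma_c$ is reflected from $S_r$ to a geodesic tangent to $S_c$ if and only if
\begin{equation}\label{crit}
e^+_{c,r}(z)\in e^-_{c,r}(\Sigma_c).
\end{equation}

\subsection{One caustic for a family of mirrors}

\begin{proof}[Proof of Theorem \ref{string}]
By (\ref{wk}), one has $\{W_r,h_c\}=\{K_{r,c},h_c\}$ on $\Sigma_c$. The right-hand side is homogeneous in $p$. Therefore,
\begin{equation}\label{equiv}
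K_{r,c}\text{ is a Killing tensor of }g_c\iff X_{W_r}\text{ is tangent to }\Sigma_c .
\end{equation}

Let $S_c$ be a caustic for all the outer leaves. Put $J_c=J\cap(c,+\infty)$ and
$$A^\pm=\{(r,e^\pm_{c,r}(z)):\ r\in J_c,\ z\in\Sigma_c\}.$$
These are closed embedded hypersurfaces in $J_c\times T^*U$, and $W_r>0$ on them. By (\ref{crit}), $A^+\subset A^-$. The time reversal $p\mapsto-p$ interchanges $A^+$ and $A^-$, so they coincide. Denote this hypersurface by $A$.

The hypersurface $A^\pm$ consists of trajectories of (\ref{ham}). Hence, it is tangent to the field
$$\frac{\partial}{\partial r}\mp\frac{X_{W_r}}{2\sqrt{W_r}}.$$
Taking the sum and the difference, we see that both $\partial/\partial r$ and $X_{W_r}$ are tangent to $A$. The first tangency and the closedness of $A$ imply that the slice $e^+_{c,r}(\Sigma_c)$ does not depend on $r$. Letting $r\to c$, we find that this slice is $\Sigma_c$. Now the second tangency and (\ref{equiv}) show that $K_{r,c}$ is a Killing tensor of $g_c$.

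Conversely, let $X_{W_r}$ be tangent to $\Sigma_c$ for all $r>c$, and hence for $r\geq c$. Then a solution of (\ref{ham}) that starts with $z\in\Sigma_c$ keeps this property as long as $r\geq c$. For $z\in\Sigma_c$ one has $\xi^2=K_{r,c}(z)$. This quantity is positive for $r>c$ and vanishes for $r=c$. Thus, the solution can reach the level $c$ only with $\xi=0$, and then it turns back. By Proposition \ref{pgeod}, 3), applied in one of the two time directions, it does reach this level. So the geodesics tangent to $S_c$ are exactly those on which $z\in\Sigma_c$. The latter condition is preserved by the reflections.
\end{proof}

\subsection{Involutivity of the functions $W_r$}

We use the following classical fact, which comes from prolongation of the Killing equations; see \cite{tho} for the quadratic case.

\begin{theorem}\label{tkil}
On a connected Riemannian manifold, the Killing fields and the Killing tensors form finite-dimensional spaces. A Killing field or tensor that vanishes over a non-empty open set vanishes identically.
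\end{theorem}

\begin{lemma}\label{lfin}
Let $c_0<c_1$, and let $R\subset J$. Suppose that $K_{r,c_i}$ is a Killing tensor of $g_{c_i}$ for $i=0,1$ and all $r\in R$. Then the functions $W_r$, $r\in R$, span a finite-dimensional space.
\end{lemma}

\begin{proof}
By Theorem \ref{tkil}, the forms
$$b_r\,(h_{c_0}-h_{c_1})=K_{r,c_0}-K_{r,c_1},\qquad r\in R,$$
span a finite-dimensional space. Since $h_{c_0}-h_{c_1}$ is positive definite, so do the functions $b_r$. It remains to apply (\ref{wk}) with $c=c_0$.
\end{proof}

\begin{lemma}\label{leig}
Let $\mca$, $\mcg$, $\mathcal C$ be finite-dimensional complex vector spaces. Let $Z:\mca\to\mathcal C$ be a linear map, and let $m:\mcg\times\mca\to\mathcal C$ be a bilinear map such that $m(\ell,W)\neq0$ whenever $\ell\neq0$ and $W\neq0$. Then the set
$$\Lambda=\{\ell\in\mcg:\ ZW=m(\ell,W)\text{ for some }W\neq0\}$$
is finite.
\end{lemma}

\begin{proof}
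The set $\Lambda$ is algebraic: it is defined by a rank condition on the linear map $Z-m(\ell,\cdot)$. Fix norms in the three spaces. By compactness of the unit spheres, $\|m(\ell,W)\|\geq\varepsilon\|\ell\|\,\|W\|$ for some $\varepsilon>0$. Hence, $\|\ell\|\leq\|Z\|/\varepsilon$ on $\Lambda$. A bounded algebraic subset of a complex affine space is finite.
\end{proof}

\begin{theorem}\label{tinv}
If a convex foliation has the Graves property, then $\{W_r,W_s\}=0$ for all $r,s\in J$.
\end{theorem}

\begin{proof}
Fix $s<r$, and choose $c_0<c_1<s$ in $J$. Below $c$ runs over $[s,r]$.

By Theorem \ref{string}, $\{K_{r,c},h_c\}=0$. Hence, $\{K_{r,c},W_c\}=W_c\{K_{r,c},\log b_c\}$. Together with (\ref{wk}), this gives
\begin{equation}\label{eig}
\{W_r,W_c\}=\ell_c\,W_c,\qquad \ell_c=\{K_{r,c},\log b_c\}+\{b_r/b_c,\,W_c\}.
\end{equation}
The function $\ell_c$ is linear in $p$ and continuous in $c$, and $\ell_r=0$.

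\medskip
{\bf Claim.} {\it Each $\ell_c$ is a Killing field of the fixed metric $g_{c_0}$.}

\medskip
Indeed, $X_{W_r}$ and $X_{W_c}$ are tangent to $\Sigma_{c_0}$, by Theorem \ref{string} and (\ref{equiv}). So is their commutator, which is the Hamiltonian field of $\ell_cW_c$ up to sign. Thus, on $\Sigma_{c_0}$ we have
$$0=\{\ell_cW_c,h_{c_0}\}=W_c\,\{\ell_c,h_{c_0}\}.$$
But $W_c=K_{c,c_0}>0$ there. Therefore, $\{\ell_c,h_{c_0}\}$ vanishes on $\Sigma_{c_0}$, and hence everywhere, by homogeneity. The claim is proved.

\medskip
Let $\mca$ be the complex span of the functions $W_c$, $c\in[s,r]$. It is finite-dimensional by Lemma \ref{lfin}. Let $\mcg$ be the complexified space of Killing fields of $g_{c_0}$. Put $ZW=\{W_r,W\}$ and $m(\ell,W)=\ell W$, and let $\mathcal C$ be the span of the values of these two maps.

A non-zero $W\in\mca$ is a non-zero polynomial in $p$ over each point of some open subset of $U$. By Theorem \ref{tkil}, a non-zero $\ell\in\mcg$ is non-zero over some point of this subset. Hence, $\ell W\neq0$, and Lemma \ref{leig} applies. By (\ref{eig}) and the claim, the family $\ell_c$ takes finitely many values. Being continuous, it is constant. So $\ell_s=\ell_r=0$, and $\{W_r,W_s\}=0$.
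\end{proof}

\begin{proposition}\label{psep}
A convex foliation is separable if and only if $\{W_r,W_s\}=0$ for all $r,s\in J$.
\end{proposition}

\begin{proof}
Formula (\ref{sep}) means that $W_r=\sum_j\phi_j(r)w_j$. So separability implies involutivity.

Conversely, let all the brackets vanish. Then $X_{W_r}$ is tangent to $\Sigma_c$ for all $r$ and $c$, in either order. By (\ref{equiv}) and Lemma \ref{lfin}, the functions $W_r$, $r\in J$, span a finite-dimensional space. Choose its basis $w_j=W_{r_j}$, and write $W_r=\sum_j\phi_j(r)w_j$. Each $\phi_j$ is a linear combination of the functions $r\mapsto W_r(z)$ for finitely many points $z$. Hence, it is smooth.
\end{proof}

Theorem \ref{tinv} and Proposition \ref{psep} prove the implication (ii) $\Rightarrow$ (iii).

\section{Commuting reflections and first integrals: proof of Theorems \ref{main} and \ref{alt}}

The idea of extracting a caustic from the fixed points of the inner reflection is taken from \cite[Proposition 3.1]{g2}. In a general metric a reflection can have additional fixed points, namely, billiard orbits of period one. For this reason we combine the idea with a continuity argument.

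\begin{proposition}\label{pcaus}
If the billiards in any two leaves commute, then the foliation has the Graves property.
\end{proposition}

\begin{proof}
First note that, for $s$ in a compact subset of $J$, there exists $\eta>0$ such that
\begin{equation}\label{fix}
\sigma_s(\gamma)=\gamma,\quad c(\gamma)>s-\eta\quad\Longrightarrow\quad c(\gamma)\geq s .
\end{equation}
Indeed, let $s-\eta<c(\gamma)<s$. If $\eta$ is small, then the two crossings of $\gamma$ with $S_s$ bound an arc shorter than the injectivity radius (Proposition \ref{pgeod}, 2)). Hence, they are distinct points. The geodesic $\gamma$ crosses $S_s$ inwards only at the first of them, while $\sigma_s(\gamma)$ does so at the second. Thus, $\sigma_s(\gamma)\neq\gamma$.

Fix $\gamma\in\mcl$ and put $s=c(\gamma)$. Let $R$ be the set of those $r\in J$, $r\geq s$, for which $\sigma_r(\gamma)$ is tangent to $S_s$. It contains $s$. It is closed in $J$, by (\ref{crit}) and compactness of $\Sigma_s$. Let us show that it is open in $J\cap[s,+\infty)$.

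Let $r>s$ be close to a point of $R$, and put $\delta=\sigma_r(\gamma)$. By Proposition \ref{pgeod}, 4), we have $\delta\in\mcl$, and $s'=c(\delta)$ is close to $s$. Since $\sigma_s(\gamma)=\gamma$, commutation gives
$$\sigma_s(\delta)=\sigma_r\sigma_s(\gamma)=\delta.$$
Hence, $s'\geq s$, by (\ref{fix}). Let a bar denote the reversal of orientation. Then $\sigma_r(\bar\delta)=\bar\gamma$ and $\sigma_{s'}(\bar\delta)=\bar\delta$. Commutation of $\sigma_r$ and $\sigma_{s'}$ gives $\sigma_{s'}(\bar\gamma)=\bar\gamma$. Hence, $s\geq s'$, again by (\ref{fix}). So $s'=s$ and $r\in R$. Therefore, $R=J\cap[s,+\infty)$.
\end{proof}

The next argument is the usual one for confocal quadrics: the reflections act by translations along the orbits of an abelian group.

\begin{proposition}\label{pcomm}
The billiards in the leaves of a separable convex foliation commute.
\end{proposition}

\begin{proof}
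Write $w=(w_1,\dots,w_k)$ and $\phi=(\phi_1,\dots,\phi_k)$, so that $W_r=\phi(r)\cdot w$. The fields $X_{w_j}$ commute and are tangent to the compact hypersurfaces $\Sigma_c$. They define an action $\Phi^\tau$, $\tau\in\rr^k$, on $\bigcup_c\Sigma_c\simeq\mcl$, which preserves $w$. Along a solution of (\ref{ham}) the vector $w$ is constant, and
\begin{equation}\label{sol}
\ddot r=2\phi'(r)\cdot w,\qquad z(t)=\Phi^{\tau(t)}(z(0)),\qquad \tau(t)=-\int_0^t\phi(r(u))\,du .
\end{equation}

Let the solution be tangent to $S_c$ at $t=0$. The number $c$ is the unique zero of the function $\phi(\cdot)\cdot w$, so it is determined by $w$. Hence, the function $r(t)$ is also determined by $w$, and it is even. Fix $s>c$, and let $T>0$ be such that $r(T)=s$. After the reflection at time $T$ the first coordinate equals $r(t-2T)$, and it returns to $c$ at time $2T$. Therefore,
$$\sigma_s(z)=\Phi^{\tau_s(w(z))}(z),\qquad \tau_s(w)=-\int_{-T}^{T}\phi(r(u))\,du.$$
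For $s\leq c$ the same formula holds with $\tau_s=0$. Since $\Phi$ preserves $w$, both $\sigma_r\sigma_s(z)$ and $\sigma_s\sigma_r(z)$ are equal to $\Phi^{\tau_r(w)+\tau_s(w)}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{pcaus}, Section 2 and Proposition \ref{pcomm} give (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i). Let these statements hold. The function $I_c$ is a quadratic form in $(\xi,p)$ that is even in $\xi$. Hence, it is preserved by the reflections. One has
$$I_c=W_c+b_c(H-1).$$
By (\ref{ham}), $W_c$ is constant along unit speed geodesics, that is, $\{W_c,H\}=0$ on $\{H=1\}$. On this hypersurface we get $\{I_c,H\}=0$ and
$$\{I_c,I_s\}=\{W_c,W_s\}+b_s\{W_c,H\}+b_c\{H,W_s\}=0.$$
By homogeneity, both brackets vanish identically. Finally, on $\{H=1\}$ the equality $I_c=0$ means that $z\in\Sigma_c$. This is equivalent to tangency with $S_c$, as shown at the end of Subsection 2.2.
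\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Fix a leaf $S_c$. By Proposition \ref{psep} and (\ref{equiv}), $K_{r,c}$ is a Killing tensor of $g_c$ for every $r\in J$. A Killing tensor of the form $\kappa(x)h_c$ over a connected open set has constant $\kappa$, since $\{\kappa h_c,h_c\}=h_c\{\kappa,h_c\}$. The leaf $S_r$ is umbilic at $x$ if and only if $h_r'$ is proportional to $h_r$ at $x$.

1) Let all the leaves be totally umbilic. Then each $h_r$ is conformal to $h_c$, and so $K_{r,c}=\kappa(r)h_c$. By (\ref{wk}),
$$W_r=\alpha W_c+\kappa(r),\qquad \alpha=\frac{b_r-\kappa(r)}{b_c}.$$
Thus, $0=\{W_r,W_c\}=-b_cW_c\{\alpha,h_c\}$, and $\alpha$ depends only on $r$. We get
$$b_r=\kappa(r)+\alpha(r)b_c,\qquad b_rh_r=\alpha(r)b_ch_c.$$
In particular, $\alpha>0$, and
$$g=\Bigl(\frac{\kappa(r)}{\alpha(r)}+b_c(x)\Bigr)\Bigl(\alpha(r)\,dr^2+\frac{g_c}{b_c}\Bigr).$$
A change of $r$ brings this to the form (\ref{umb}), and $\phi'>0$ by convexity. Conversely, for a metric (\ref{umb}) one has $W_r=\phi(r)+(\beta-\tilde h)$, where $\tilde h$ is dual to $\tilde g$. These functions are in involution.

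2) Now choose $S_c$ that is not totally umbilic. The form $-b_ch_c'=\partial_rK_{r,c}|_{r=c}$ is a Killing tensor of $g_c$. If it were proportional to $h_c$ over a ball, then it would be a constant multiple of $h_c$ there, and hence everywhere, by Theorem \ref{tkil}. So the non-umbilic points of $S_c$ form an open dense set.

The functions $H$, $I_c$, $\partial_cI_c$ are integrals in involution preserved by the reflections. On each cotangent space of $M$ they span the same space of quadratic forms as $H$, $h_c$, $h_c'$. The differentials of the latter forms in $(\xi,p)$ are independent, provided that $\xi\neq0$ and $p$ is not an eigenvector of $h_c'$ relative to $h_c$. These conditions define an open dense set.
\end{proof}

\section{A local version of Theorem \ref{main} and Ivory's property}

Consider a germ of foliation by strictly convex hypersurfaces at a point $O=(r_0,x_0)$, and write the metric in the form (\ref{metric}). Statements (i) and (ii) now refer to the leaves close to $S_{r_0}$ and to the geodesics tangent to a leaf at a point close to $O$. By the estimates in the proof of Proposition \ref{pgeod}, all the arcs involved are short, and all the compositions of two reflections are defined. Statement (iii) means that (\ref{sep}) holds near $O$.

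\begin{theorem}\label{tloc}
For a germ of foliation by strictly convex hypersurfaces in a Riemannian manifold of dimension $d\geq2$, statements (i), (ii), (iii) are equivalent to each other and to the following Ivory property:

(iv) for all $r,s$ close to $r_0$ and all $x,y$ close to $x_0$,
$$\dist\bigl((s,x),(r,y)\bigr)=\dist\bigl((r,x),(s,y)\bigr).$$
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). All the numbers $c(\gamma)$ involved are close to $r_0$. So the last paragraph of the proof of Proposition \ref{pcaus} applies directly.

(ii) $\Rightarrow$ (iii). Choose balls $U'\Subset U''$ centered at $x_0$ and an interval $J\ni r_0$ such that (ii) holds for the tangency points in $J\times U''$. Shrink $J$ so that every arc in $\{r\in J\}$ that is tangent to a leaf and passes over $U'$ has its tangency point over $U''$. Then the parts of the hypersurfaces $A^\pm$ lying over $U'$ are closed in $J_c\times T^*U'$, and they coincide. The field $\partial/\partial r$ does not move the point $x$. Hence, the proof of Theorem \ref{string} shows that $K_{r,c}$ is a Killing tensor of $g_c$ on $U'$ for $r>c$. Subsection 2.3 uses only this fact and the connectedness of the base. So it applies to $U'$.

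(iii) $\Rightarrow$ (i). The proof of Proposition \ref{pcomm} applies. Now $\Phi$ is a local action, and the vectors $\tau_r$, $\tau_s$ are small.

(iii) $\Rightarrow$ (iv). Let $(r(t),\xi(t),z(t))$, $t\in[0,T]$, be the solution of (\ref{ham}) given by the shortest arc from $(s,x)$ to $(r,y)$. Put
$$\tilde r(t)=r(T-t),\qquad \tilde\xi(t)=-\xi(T-t),\qquad \tilde z(t)=\Phi^{\tilde\tau(t)}(z(0)),$$
where $\tilde\tau(t)=-\int_0^t\phi(\tilde r(u))\,du$. By (\ref{sol}), this is again a solution, and $\tilde\tau(T)=\tau(T)$. So it joins $(r,x)$ to $(s,y)$.

The length of a solution is the integral of $\xi\,dr+p\,dx$. The term $\int\xi\,dr=2\int\xi^2\,dt$ is the same for both solutions. Since the $w_j$ commute, the pullback of $p\,dx$ by the map $\tau\mapsto\Phi^\tau(z(0))$ is a closed form on a small ball in $\rr^k$. The paths $\tau(t)$ and $\tilde\tau(t)$ lie in this ball and have the same ends. Hence, the terms $\int p\,dx$ also coincide. Thus, the right-hand side in (iv) does not exceed the left-hand side. Interchanging $r$ and $s$, we get equality.

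(iv) $\Rightarrow$ (iii). As in Blaschke's treatment of nets \cite{bla,git}, we differentiate the equality of diagonals. Let $s\neq r$, and let $D(s,x,r,y)$ be the common value in (iv). It is a smooth function. Let $z_0$, $z_1$ be the initial and final values of $z$ on the shortest arc from $(s,x)$ to $(r,y)$. The first variation formula gives
$$(\partial_sD)^2=W_s(z_0),\qquad z_1=(y,\partial_yD).$$
But $D$ is also the distance from $(r,x)$ to $(s,y)$. The eikonal equation at the point $(s,y)$ gives
$$(\partial_sD)^2=W_s(y,\partial_yD)=W_s(z_1).$$
Therefore, $W_s(z_1)=W_s(z_0)$. Moving the endpoint along the geodesic and using (\ref{ham}), we get $\{W_s,W_r\}(z_1)=0$.

Every geodesic through $(r,y)$ with sufficiently small $p$ meets $S_s$ near $O$. So this equality holds for an open set of momenta $p$ over $y$. The bracket is a polynomial in $p$, and hence it vanishes identically. It remains to apply Proposition \ref{psep}.
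\end{proof}

\section{Examples and open problems}

The first example shows that one caustic for a whole foliation by mirrors does not imply separability.

\begin{example}\label{ex1}
Let $g_0$ be any metric on a closed connected manifold $U$, let $h_0$ be its dual form, and let $b_r(x)$ be any positive function. For small $|r|$ put
$$h_r=\Bigl(1-\frac r{b_r(x)}\Bigr)h_0.$$
This defines a convex foliation with $K_{r,0}=rh_0$. By Theorem \ref{string}, the leaf $S_0$ is a caustic for all the outer leaves. All the leaves are umbilic. The proof of Theorem \ref{alt} shows that the foliation can be separable only if $b_r=r+\alpha(r)b_0$ for some function $\alpha$.
\end{example}

On a surface, the Poritsky property of one curve already forces the Liouville form of the metric \cite{git}. The second example shows that in dimension three it is not enough to require that one leaf commutes with all the others. It also shows that separability near each leaf does not imply separability of the whole foliation.

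\begin{example}\label{ex2}
Let $U$ be the round two-sphere, with the dual form $h$ and the angular momenta $L_1,L_2,L_3$. Let $J=(-1,1)$, $b_r\equiv1$, and
$$h_r=(2-r)h+\varepsilon\bigl(\chi_1(r)L_1^2+\chi_2(r)L_2^2\bigr).$$
Here $\chi_1,\chi_2$ are non-zero functions with disjoint compact supports in $(0,1)$, and $\varepsilon>0$ is small. The foliation is convex, and it is separable near each leaf. It is not separable as a whole, since $\{L_1^2,L_2^2\}\neq0$.

On the other hand, $\{h,h_r\}=0$ for all $r$. Hence, each $\sigma_r$ preserves $h$ and commutes with its flow. The inequality $c(\gamma)<0$ is equivalent to $2h<1$, and $W_r=1-(2-r)h$ for $r\leq0$. As in Proposition \ref{pcomm}, it follows that $\sigma_0$ is a shift along the flow of $h$ by a time depending only on $h$. Therefore, $\sigma_0$ commutes with every $\sigma_r$.
\end{example}

{\bf Problem 1.} Let $d\geq3$, and let all the inner leaves of a smooth convex foliation be caustics for one outer leaf. Is this part of the foliation separable?

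\medskip
{\bf Problem 2.} Let $d\geq3$, and let the metric be real analytic. Does a single commuting pair of nested strictly convex billiards force the geodesic flow to have a quadratic first integral independent of the energy?

\end{document}
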